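\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{myDef}[thm]{Definition}
\newtheorem*{gad}{Good Gadget}

\newcommand{\cp}{\operatorname{\mathbf{cp}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of the discrepancy threshold\\ for perfect matchings in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lu, Ma and Xie, and independently H\`an et al., found the minimum vertex degree that forces a perfect matching of high discrepancy in an $r$-edge-colored $k$-uniform hypergraph. In this paper, we give a short self-contained proof of their theorem for all $k\geq 3$ and $r\geq 2$, with discrepancy linear in the degree surplus. We show that if a single kind of gadget is absent, then the color of an edge is a sum of vectors attached to its vertices, and we read the extremal structure from these vectors. We also compare the threshold with the existence threshold without a computer search.
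\end{abstract}

\section{Introduction}
A {\it $k$-graph} $H$ is a family $E(H)$ of $k$-subsets, called edges, of a finite set $V(H)$. The {\it neighborhood} $N_H(v)$ of a vertex $v$ is the family of $(k-1)$-sets that form an edge with $v$, and the {\it minimum vertex degree} is $\delta(H)=\min_v|N_H(v)|$. A {\it matching} is a family of disjoint edges, and it is {\it perfect} when its union is $V(H)$. The uniformity $k\geq 3$ and the number of colors $r\geq 2$ are fixed throughout, and the colors are the elements of $[r]=\{1,\ldots,r\}$.

\subsection{Background}
For $n$ divisible by $k$, let $m(k,n)$ be the least minimum vertex degree that forces a perfect matching in a $k$-graph on $n$ vertices. The $k$-sets that meet a fixed set of $n/k-1$ vertices contain no perfect matching, so
\begin{equation}\label{equ:f}
f(k):=\limsup_{n\to\infty}\frac{m(k,n)}{\binom{n-1}{k-1}}\ \geq\ f_0(k):=1-\Big(1-\frac1k\Big)^{k-1}\ \geq\ \frac12 .
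\end{equation}
It was shown in \cite{HPS,AFH} that $f(k)=f_0(k)$ for $k\leq 5$. The proofs of Feige's conjecture announced in 2026 extend this to all $k$ (see \cite{Gv,MS}), but we will not need that fact.

Let $h_r(k)$ be the infimum of those $h$ for which $\delta(H)\geq h\binom{n-1}{k-1}$ forces, for large $n$ divisible by $k$ and in every $r$-edge-coloring, a perfect matching with $\frac{n}{rk}+\Omega(n)$ edges of one color. The corresponding threshold for graphs is $\frac{r+1}{2r}$ \cite{BCJP,FHLT,GKM}. If one bounds the degrees of $\ell$-sets instead, where $2\leq\ell<k$, then the threshold is the same as for the existence of a perfect matching. This is due to Balogh, Treglown and Z\'arate-Guer\'en \cite{BTZ}, and for $\ell=k-1$ also to Gishboliner, Glock and Sgueglia \cite{GGS}.

The value of $h_r(k)$ was found by Lu, Ma and Xie \cite{LMX} and independently by H\`an, Lang, Marciano, Pavez-Sign\'e, Sanhueza-Matamala, Treglown and Z\'arate-Guer\'en \cite{HLM}. These are the only two proofs known to us. Both follow \cite{BTZ} in removing gadgets, which are small subgraphs that have two perfect matchings with different color counts. The main task is then to describe what remains. In \cite{LMX} this is done with three kinds of gadgets, the Hilton--Milner theorem and a case analysis of pairs and triples of vertices. In \cite{HLM} one builds a digraph for each color, shows by means of several gadgets that it is complete bipartite, and then fits the $r$ bipartitions together.

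\subsection{Our results}
We first recall the extremal hypergraphs, in the signed notation of \cite{HLM}. Let $\one_1,\ldots,\one_r$ be the unit vectors of $\mathbb{Z}^r$. The {\it type} of a set $S$ with respect to a partition $(V_1,\ldots,V_r)$ is $\tau(S)=(|S\cap V_1|,\ldots,|S\cap V_r|)$.

\begin{myDef}
A pair $(\ba,\sigma)\in\mathbb{Z}^r\times\{+1,-1\}$ is {\em valid} if each of the vectors $\ba+\sigma\one_i$, $i\in[r]$, has non-negative entries with sum $k$. For such a pair and $n$ divisible by $rk$, the $k$-graph $H^\sigma(n,\ba)$ has parts $V_1,\ldots,V_r$ of sizes $|V_i|=\frac{ra_i+\sigma}{rk}n$, and its edges are all sets of these $r$ types. Put
\[
g^\sigma(\ba)=\lim_{n\to\infty}\frac{\delta(H^\sigma(n,\ba))}{\binom{n-1}{k-1}}
\qquad\mbox{and}\qquad
g_r(k)=\max\{g^+(\ba):(\ba,+1)\mbox{ is valid}\}.
\]
\end{myDef}

Thus $\ba$ has non-negative entries with sum $k-1$ if $\sigma=+1$, and positive entries with sum $k+1$ if $\sigma=-1$. Only the sign $+1$ enters $g_r(k)$, as in \cite{LMX}. A matching with $q_i$ edges of type $\ba+\sigma\one_i$ for each $i$ covers a set of type
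\begin{equation}\label{equ:count}
(q_1+\cdots+q_r)\,\ba+\sigma\,(q_1,\ldots,q_r).
\end{equation}
So every perfect matching of $H^\sigma(n,\ba)$ has $\frac{n}{rk}$ edges of each type. Coloring the edges by their types gives the known lower bound.

\begin{prop}[\cite{HLM,LMX}]\label{prop:lower}
We have $h_r(k)\geq\max\{f(k),g_r(k)\}$.
\end{prop}

Our purpose is to give a simpler proof of the matching upper bound, which is the main theorem of \cite{LMX}.

\begin{thm}\label{main}
Let $k\geq 3$, $r\geq 2$ and $\gamma=1/(4rk^2)$. Let $\eta>0$, and let $n\geq n_0(k,r,\eta)$ be divisible by $k$. Then every $r$-edge-colored $k$-graph $H$ on $n$ vertices with
\[
\delta(H)>\big(\max\{f(k),g_r(k)\}+\eta\big)\binom{n-1}{k-1}
\]
has a perfect matching in which some color appears at least $\frac{n}{rk}(1+\gamma\eta)$ times.
\end{thm}

We keep the greedy removal of gadgets from \cite{BTZ} and change the three steps that follow it.
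\begin{itemize}
\item We use one kind of gadget and do not classify pairs or triples of vertices. Comparing all edges with one fixed edge shows that the color of an edge is a sum of vertex labels. The parts $V_i$ are the level sets of the labeling.
\item We pass to a submatching with equally many edges of each color. On its vertex set the parts have exactly the extremal proportions, so neither degree formulas nor perturbation estimates are needed.
\item The sign $\sigma=-1$ is dealt with by Stirling estimates in \cite{LMX}, and by estimates together with a computer search in \cite{HLM}. We use one application of the AM--GM inequality.
\end{itemize}

The idea in the last item also evaluates the threshold. The next theorem plays no part in the proof of Theorem~\ref{main}. Its formula is from \cite{HLM}, and its comparisons are in both \cite{HLM} and \cite{LMX}, where the proofs use a computer. Put $\rho_r(k)=\big(1-\frac{r-1}{rk}\big)^{k-1}$.

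\begin{thm}\label{thm:main2}
We have $h_2(3)=\frac34$, $h_2(4)=\frac{175}{256}$, and $h_r(k)=\max\{f(k),\rho_r(k)\}$ in all other cases. Moreover,
\begin{itemize}
\item $f(k)>g_r(k)$ if $r=2$ and $k\geq17$, if $r=3$ and $k\geq5$, if $r=4$ and $k\geq4$, or if $r\geq5$;
\item $g_r(k)>f(k)$ if $(r,k)$ is $(2,3)$, $(2,4)$, $(2,5)$, $(3,3)$, $(3,4)$ or $(4,3)$. Here $g_r(k)$ is attained at $\ba=(1,1)$ in the first case, at $(1,2)$ in the second, and at $(0,\ldots,0,k-1)$ in the others.
\end{itemize}
\end{thm}

Section~2 defines the gadget, and Section~3 finds the extremal structure and bounds its minimum degree. Theorems~\ref{main} and~\ref{thm:main2} are proved in Sections~4 and~5, and Section~6 contains two remarks.

\section{Preliminaries}
Let $H$ be an $r$-edge-colored $k$-graph. We write $vT$ for $\{v\}\cup T$, $H[W]$ for the subgraph induced on $W$, and $H-W$ for $H[V(H)\setminus W]$. For an edge $e$ of color $i$, put $\cp(e)=\one_i$. The {\it color profile} of a matching is the sum of $\cp(e)$ over its edges. Let
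\[
D=\{\one_i-\one_j: i,j\in[r]\}.
\]
Note that $\mathbf{0}\in D$ and $|D|\leq r^2$. Our only gadget is the following one from \cite{BTZ}.

\begin{gad}
A {\em gadget} consists of two edges $e=\{v_1,\ldots,v_k\}$ and $e_0=\{z_1,\ldots,z_k\}$ and sets $T_i\in N_H(v_i)\cap N_H(z_i)$, $i\in[k]$, such that $e,e_0,T_1,\ldots,T_k$ are pairwise disjoint. Its $k(k+1)$ vertices are covered by each of the matchings
\[
\{e,z_1T_1,\ldots,z_kT_k\}\qquad\mbox{and}\qquad\{e_0,v_1T_1,\ldots,v_kT_k\}.
\]
The gadget is {\em good} if their color profiles differ.
\end{gad}

\section{Extremal structure and minimum degree}
The following is a version of the key lemmas of \cite{HLM,LMX}. We give up the $k$ vertices of one edge, which costs nothing in the application.

\begin{lem}\label{lem:key}
Let $\epsilon>0$ and let $n$ be sufficiently large. Let $H$ be an $r$-edge-colored $k$-graph on $n$ vertices with $\delta(H)\geq(\frac12+\epsilon)\binom{n-1}{k-1}$ and no good gadget, and let $e_0\in E(H)$. Then there are a partition of $V(H)\setminus e_0$ into possibly empty parts $V_1,\ldots,V_r$, a vector $\ba\in\mathbb{Z}^r$ and a sign $\sigma$ such that
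\[
\tau(e)=\ba+\sigma\cp(e)\quad\mbox{for every edge $e$ of $H-e_0$.}
\]
\end{lem}

\subsection{Vertex labels}
In \cite{LMX}, two edges are compared through a gadget after the partition has been found. We make this comparison first, and use the freedom to order the vertices of an edge. Vertex weights have also been derived, by a different argument, in Sun's work on Hamilton cycles \cite[Lemma~3.4]{Sun}.

\begin{lem}\label{lem:label}
Under the assumptions of Lemma~\ref{lem:key}, there is a map $\phi:V(H)\setminus e_0\to\mathbb{Z}^r$ such that
\begin{itemize}
\item[(A).] $\cp(e)-\sum_{v\in e}\phi(v)$ is the same vector for all edges $e$ of $H-e_0$;
\item[(B).] $\phi(u)-\phi(v)\in D$ for all $u,v\in V(H)\setminus e_0$.
\end{itemize}
\end{lem}

\begin{proof}
Any two vertices $u,v$ satisfy $|N_H(u)\cap N_H(v)|\geq2\delta(H)-\binom{n}{k-1}=\Omega(n^{k-1})$, whereas only $O(n^{k-2})$ sets of size $k-1$ meet a given set of at most $k(k+1)$ vertices.

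Write $e_0=\{z_1,\ldots,z_k\}$. For $v\notin e_0$ and $i\in[k]$, let $\phi_i(v)$ be a most frequent value of $\cp(vT)-\cp(z_iT)$ over $T\in N_H(v)\cap N_H(z_i)$. All values lie in $D$, so $\Omega(n^{k-1})$ sets $T$ give the value $\phi_i(v)$.

Let $e=\{v_1,\ldots,v_k\}$ be an edge of $H-e_0$, with its vertices {\it in any order}. Choose $T_1,\ldots,T_k$ in turn so that $T_i$ gives the value $\phi_i(v_i)$ and avoids $e$, $e_0$ and the sets chosen before it. This produces a gadget. It is not good, so
\begin{equation}\label{equ:sum}
\cp(e)=\cp(e_0)+\phi_1(v_1)+\cdots+\phi_k(v_k).
\end{equation}

Now let $u,v\notin e_0$ be distinct, and pick $T\in N_H(u)\cap N_H(v)$ disjoint from $e_0$. Apply \eqref{equ:sum} to $uT$ and to $vT$, with $u$ and $v$ in position $i$ and with $T$ in the same order both times. Subtracting, we get
\[
\phi_i(u)-\phi_i(v)=\cp(uT)-\cp(vT)\quad\mbox{for every } i\in[k].
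\]
The right side lies in $D$, so $\phi:=\phi_1$ satisfies (B). The right side is also independent of $i$, so each $\phi_i-\phi$ is a constant function. Hence \eqref{equ:sum} gives (A).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}
Take $\phi$ from Lemma~\ref{lem:label}. Subtracting a constant preserves (A) and (B), so we may assume that $\phi$ vanishes at some vertex. By (B), all values of $\phi$ then lie in $D$.

Mark the cell $(i,j)$ of an $r\times r$ array if $i\neq j$ and $\one_i-\one_j$ is a value of $\phi$. Any two marked cells $(i,j)$ and $(i',j')$ share a row or a column. Otherwise nothing cancels in the difference $(\one_i+\one_{j'})-(\one_j+\one_{i'})$ of the two values, contrary to (B). It follows that all marked cells lie in one row or all lie in one column, since a cell outside a row cannot share a column with two cells of that row.

Hence there are $j\in[r]$ and a sign $\sigma$ such that the sets
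\[
V_i=\{v:\phi(v)=\sigma(\one_i-\one_j)\},\qquad i\in[r],
\]
partition $V(H)\setminus e_0$. For this partition, $\sum_{v\in e}\phi(v)=\sigma(\tau(e)-k\one_j)$. So (A) says that $\tau(e)-\sigma\cp(e)$ is a constant vector $\ba$. \qed

\subsection{Minimum degree of the extremal hypergraphs}
Fix a valid pair $(\ba,\sigma)$ and let $p_i=\frac{ra_i+\sigma}{rk}>0$. Define the {\it weight} of a non-negative vector $\bb\in\mathbb{Z}^r$ by $\pi(\bb)=\prod_{i}p_i^{b_i}/b_i!$. The number of vertex sets of type $\bb$ in $H^\sigma(n,\ba)$ is $(\pi(\bb)+o(1))n^{b_1+\cdots+b_r}$.

\begin{lem}\label{lem:half}
If $r\geq3$ and $\min\{a_i,a_i+\sigma\}\geq1$ for all $i\in[r]$, then $g^\sigma(\ba)\leq\frac12$.
\end{lem}

\begin{proof}
The minimum degree is at most the average degree. So it suffices to find types of $k$-sets that are not edges and that together weigh at least as much as the edge types. Put $x_i=\pi(\ba+\sigma\one_i)/\pi(\ba)$ and $X=\sum_ix_i$. The edge types have total weight $X\pi(\ba)$.

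The sequence $u_s=p_i^s/s!$ satisfies $u_{s-1}u_{s+1}=\frac{s}{s+1}u_s^2\geq\frac12u_s^2$ for $s\geq1$. Apply this with $s=a_i+\sigma$ and with $s=a_i$. We see that changing the entry $a_i$ by $2\sigma$ multiplies the weight by at least $x_i^2/2$, and changing it by $-\sigma$ multiplies the weight by at least $1/(2x_i)$.

The vectors $\ba+\sigma(\one_i+\one_j-\one_\ell)$ with $i\leq j$ and $\ell\notin\{i,j\}$ are distinct types of non-edges. Their total weight, divided by $\pi(\ba)$, is at least
\[
\sum_{\ell}\frac{1}{2x_\ell}\bigg(\sum_{\substack{i<j\\ i,j\neq\ell}}x_ix_j+\sum_{i\neq\ell}\frac{x_i^2}{2}\bigg)
=\sum_\ell\frac{(X-x_\ell)^2}{4x_\ell}
\geq\sum_\ell(X-2x_\ell)=(r-2)X\geq X,
\]
where we used the AM--GM inequality in the form $y^2/(4x)\geq y-x$.
\end{proof}

\begin{lem}\label{lem:deg}
Every valid pair satisfies $g^\sigma(\ba)\leq\max\{\frac12,g_r(k)\}$.
\end{lem}

\begin{proof}
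We may assume that $\sigma=-1$. If $r\geq3$ and all $a_i\geq2$, then Lemma~\ref{lem:half} applies. The two other cases are treated as in \cite{LMX}.

If $r=2$, then $H^-(n,(a_1,a_2))=H^+(n,(a_1-1,a_2-1))$.

If some $a_i=1$, then $|V_i|=\frac{r-1}{rk}n$ and no edge has two vertices in $V_i$, so $g^-(\ba)\leq\rho_r(k)$. In $H^+(n,(0,\ldots,0,k-1))$, a vertex outside $V_r$ has degree $\binom{|V_r|}{k-1}$ and a vertex of $V_r$ has degree at least $\binom{|V_r|-1}{k-1}$. Hence
\begin{equation}\label{equ:rho}
\rho_r(k)=g^+(0,\ldots,0,k-1)\leq g_r(k),
\end{equation}
which settles this case.
\end{proof}

\section{Proof of Theorem~\ref{main}}
Let $h=\max\{f(k),g_r(k)\}$. By \eqref{equ:f} we have $h\geq\frac12$, so we may assume that $\eta<\frac12$. Put $t=\lceil\gamma\eta n/k\rceil$. Since $k+2<2k$ and $n$ is large, $rk(k+2)t\leq\frac{\eta n}{2k}$. Deleting a vertex lowers each degree by at most $\binom{n-2}{k-2}\leq\frac kn\binom{n-1}{k-1}$. Therefore
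\begin{equation}\label{equ:robust}
\delta(H[W])>\Big(h+\frac\eta2\Big)\binom{|W|-1}{k-1}\quad\mbox{whenever } |W|\geq n-rk(k+2)t.
\end{equation}
Suppose that the theorem fails for $H$. Then every perfect matching of $H$ has fewer than $\frac1r(\frac nk+t)$ edges of each color.

Delete the vertex sets of good gadgets one at a time, until $t$ have been deleted or none is left. Say that $s$ gadgets are deleted and $H'$ remains. By \eqref{equ:robust} and the definition of $f(k)$, the $k$-graph $H'$ has a perfect matching $\mathcal{L}$, and $|\mathcal{L}|=\frac nk-s(k+1)$.

For each $i\in[r]$, extend $\mathcal{L}$ to a perfect matching $\mathcal{M}_i$ of $H$ by taking from each deleted gadget whichever of its two matchings has more edges of color $i$, breaking ties arbitrarily. Let $m_i$ be the number of edges of color $i$ in $\mathcal{M}_i$. The two profiles of a good gadget are distinct and both have sum $k+1$, so their entrywise maximum has sum at least $k+2$. Thus
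\[
\frac nk+t>\sum_{i=1}^r m_i\geq|\mathcal{L}|+s(k+2)=\frac nk+s.
\]
So $s<t$, and $H'$ has no good gadget. By \eqref{equ:robust} we can apply Lemma~\ref{lem:key} to $H'$ and an edge $e_0\in\mathcal{L}$. This gives $V_1,\ldots,V_r$, $\ba$ and $\sigma$.

The matching $\mathcal{L}\setminus\{e_0\}$ has at least $\frac nk-t(k+1)$ edges and is contained in $\mathcal{M}_1$. So the number $q$ of its edges in the least frequent of the $r$ colors satisfies
\[
q\geq\frac nk-t(k+1)-\frac{r-1}{r}\Big(\frac nk+t\Big)\geq\frac{n}{rk}-(k+2)t>0.
\]
In particular, every color occurs in $H'-e_0$, so $(\ba,\sigma)$ is valid.

Choose exactly $q$ edges of each color from $\mathcal{L}\setminus\{e_0\}$, and let $W$ be their union. Then $|W|=rkq\geq n-rk(k+2)t$, and \eqref{equ:count} gives $|W\cap V_i|=(ra_i+\sigma)q$ for all $i$. Hence $H[W]$ is a spanning subgraph of $H^\sigma(|W|,\ba)$. There are finitely many valid pairs, so Lemma~\ref{lem:deg} gives $\delta(H[W])\leq(h+o(1))\binom{|W|-1}{k-1}$. This contradicts \eqref{equ:robust}. \qed

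\section{Proof of Theorem~\ref{thm:main2}}
For $0<c\leq1$, the expansion
\[
(k-1)\ln\Big(1-\frac ck\Big)=-c+\sum_{j\geq1}\Big(\frac{c^j}{j}-\frac{c^{j+1}}{j+1}\Big)k^{-j}
\]
shows that $(1-c/k)^{k-1}$ decreases to $e^{-c}$ as $k$ grows. Thus $f_0(k)$ increases with $k$, $\rho_r(k)$ decreases with both $r$ and $k$, and $\rho_2(k)>e^{-1/2}$.

\begin{lem}\label{lem:value}
We have $g_2(3)=g^+(1,1)=\frac34$ and $g_2(4)=g^+(1,2)=\frac{175}{256}$. In all other cases, $\rho_r(k)\leq g_r(k)\leq\max\{\frac12,\rho_r(k)\}$.
\end{lem}

\begin{proof}
By \eqref{equ:rho} and symmetry, it suffices to consider $g^+(\ba)$ when $a_1\leq\cdots\leq a_r$ and $a_{r-1}\geq1$.

\medskip\noindent{\it Case 1: $r\geq3$.}
If $a_1\geq1$, then $g^+(\ba)\leq\frac12$ by Lemma~\ref{lem:half}. If $a_1=0$, then the neighborhood of a vertex of $V_1$ consists of the sets of type $\ba$. The weights of the two types $\ba\pm(\one_{r-1}-\one_r)$ have product $\frac{a_{r-1}}{a_{r-1}+1}\cdot\frac{a_r}{a_r+1}\pi(\ba)^2\geq\frac14\pi(\ba)^2$. So their sum is at least $\pi(\ba)$, and again $g^+(\ba)\leq\frac12$.

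\medskip\noindent{\it Case 2: $r=2$ and $a_1=1$.}
Here $p_1=\frac{3}{2k}$, and the vertices of $V_1$ have limiting relative degree
\[
d=p_2^{k-1}+(k-1)p_1p_2^{k-2}=\rho_2(k)\Big(\frac{2k-3}{2k-1}\Big)^{k-1}\frac{5k-6}{2k-3}.
\]
For $k=3$ and $k=4$ this equals $\frac34$ and $\frac{175}{256}$, while the values for $V_2$ are $\frac34$ and $\frac{45}{64}$. So $g^+(1,1)=\frac34>\rho_2(3)$ and $g^+(1,2)=\frac{175}{256}>\rho_2(4)$. For $k\geq5$, the inequality $\frac{1-y}{1+y}\leq e^{-2y}$ with $y=\frac{1}{2k-2}$ gives $d\leq\frac{19}{7e}\rho_2(k)<\rho_2(k)$.

\medskip\noindent{\it Case 3: $r=2$ and $a_1\geq2$.}
We have $g^+(2,2)=\frac58<\rho_2(5)$, so assume that $a_2\geq3$. With $x_i=p_i/(a_i+1)$, the edge types have total weight $(x_1+x_2)\pi(\ba)$. For $\{i,j\}=\{1,2\}$,
\begin{align*}
\frac{\pi(\ba+2\cdot\one_i-\one_j)}{\pi(\ba)}&=\frac{a_i+1}{a_i+2}\cdot\frac{a_j}{a_j+1}\cdot\frac{x_i^2}{x_j}\geq\frac{8}{15}\cdot\frac{x_i^2}{x_j},\\
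\frac{\pi(\ba+3\cdot\one_i-2\cdot\one_j)}{\pi(\ba)}&=\frac{(a_i+1)^2}{(a_i+2)(a_i+3)}\cdot\frac{a_j(a_j-1)}{(a_j+1)^2}\cdot\frac{x_i^3}{x_j^2}\geq\frac{16}{135}\cdot\frac{x_i^3}{x_j^2},
\end{align*}
since the coefficients are smallest when $\ba=(2,3)$. By AM--GM, $x_i^2/x_j\geq2x_i-x_j$ and $x_i^3/x_j^2\geq3x_i-2x_j$. So these four types of non-edges weigh at least $\frac{8}{15}+\frac{16}{135}=\frac{88}{135}$ times as much as the edge types. Hence $g^+(\ba)\leq\frac{135}{223}<e^{-1/2}<\rho_2(k)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main2}.]
We have
\[
\rho_2(17)<0.6205<f_0(17),\quad\rho_3(5)<0.57<f_0(5),\quad\rho_4(4)<0.54<f_0(4),\quad\rho_5(3)<0.54<f_0(3).
\]
Monotonicity, Lemma~\ref{lem:value} and $f(k)\geq f_0(k)\geq\frac59$ now give the first item.

For the second item we use $f(k)=f_0(k)$ for $k\leq5$ \cite{HPS,AFH}. In the stated order, the six comparisons of $g_r(k)$ with $f(k)$ are
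\[
\frac34>\frac59,\quad\frac{175}{256}>\frac{37}{64},\quad\frac{6561}{10000}>\frac{369}{625},\quad\frac{49}{81}>\frac59,\quad\frac{125}{216}>\frac{37}{64},\quad\frac{9}{16}>\frac59.
\]
Finally, $h_r(k)=\max\{f(k),g_r(k)\}$ by Proposition~\ref{prop:lower} and Theorem~\ref{main}, so Lemma~\ref{lem:value} gives the stated values.
\end{proof}

\section{Concluding remarks}
The proof of Theorem~\ref{main} gives slightly more than we have stated.
\begin{itemize}
\item The constant $g_r(k)$ is used only in the final appeal to Lemma~\ref{lem:deg}. Suppose merely that $\delta(H)>(f(k)+\eta)\binom{n-1}{k-1}$ and that the conclusion of Theorem~\ref{main} fails. Then deleting at most $\frac{\eta n}{2k}$ vertices leaves a spanning subgraph of some $H^\sigma(m,\ba)$, colored by types. This is a stability statement of the kind mentioned in \cite{LMX}.
\item The proof of Lemma~\ref{lem:label}\,(A) uses only that $\cp$ takes boundedly many values. It therefore applies to edge labels from any fixed finite subset of an abelian group, with $\phi$ taking values in that group.
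\end{itemize}

\begin{thebibliography}{99}
\bibitem{AFH} N. Alon, P. Frankl, H. Huang, V. R\"odl, A. Ruci\'nski and B. Sudakov, Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and Samuels, {\it J. Combin. Theory Ser. A} {\bf 119} (2012), 1200--1215.

\bibitem{BCJP} J. Balogh, B. Csaba, Y. Jing and A. Pluh\'ar, On the discrepancies of graphs, {\it Electron. J. Combin.} {\bf 27} (2020), Paper 2.12.

\bibitem{BTZ} J. Balogh, A. Treglown and C. Z\'arate-Guer\'en, A note on color-bias perfect matchings in hypergraphs, {\it SIAM J. Discrete Math.} {\bf 38} (2024), 2543--2552.

\bibitem{FHLT} A. Freschi, J. Hyde, J. Lada and A. Treglown, A note on color-bias Hamilton cycles in dense graphs, {\it SIAM J. Discrete Math.} {\bf 35} (2021), 970--975.

\bibitem{GGS} L. Gishboliner, S. Glock and A. Sgueglia, Tight Hamilton cycles with high discrepancy, arXiv:2312.09976.

\bibitem{GKM} L. Gishboliner, M. Krivelevich and P. Michaeli, Discrepancies of spanning trees and Hamilton cycles, {\it J. Combin. Theory Ser. B} {\bf 154} (2022), 262--291.

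\bibitem{Gv} S. Gvozdi\'c, Counting thresholds for perfect matchings in hypergraphs, arXiv:2608.19345.

\bibitem{HLM} H. H\`an, R. Lang, J. P. Marciano, M. Pavez-Sign\'e, N. Sanhueza-Matamala, A. Treglown and C. Z\'arate-Guer\'en, Colour-bias perfect matchings in hypergraphs, arXiv:2408.11016.

\bibitem{HPS} H. H\`an, Y. Person and M. Schacht, On perfect matchings in uniform hypergraphs with large minimum vertex degree, {\it SIAM J. Discrete Math.} {\bf 23} (2009), 732--748.

\bibitem{LMX} H. Lu, J. Ma and S. Xie, Discrepancies of perfect matchings in hypergraphs, arXiv:2408.06020.

\bibitem{MS} A. Milojevi\'c and B. Sudakov, Perfect matchings in hypergraphs and Feige's inequality, arXiv:2610.10380.

\bibitem{Sun} L. Sun, Minimum $d$-degree thresholds for colour-biased Hamilton $\ell$-cycles in hypergraphs, arXiv:2612.12759.
\end{thebibliography}

\end{document}
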